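\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TAP}{\mathrm{TAP}}

\begin{document}

\title[TAP variational principle for mixed spherical models]{The TAP variational principle for mixed spherical spin glass models at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Thouless--Anderson--Palmer (TAP) solutions of a mixed spherical spin glass, weighted by their TAP energy, add up to the partition function on the exponential scale. This holds for every mixture, with or without external field, and at every temperature, if the TAP equations are imposed up to a vanishing tolerance. We give formulas for the radius, energy and complexity of the dominant solutions.

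For exact solutions the upper bound persists, apart from one exceptional temperature, and we prove the matching lower bound in three of the four phases under a strict Plefka condition. The fourth phase is absent from the pure $p$-spin model. In it exponentially many solutions dominate even at static low temperature.
\end{abstract}

\section{Introduction}

Thouless, Anderson and Palmer \cite{TAP77} proposed to describe a mean field spin glass through the critical points of an energy function of the magnetization. A basic prediction \cite{DY83} is that a weighted sum over these points reproduces the partition function. Belius and Schmidt \cite{BS22} gave the prediction a precise form for spherical models and solved the resulting variational principle for pure $p$-spin Hamiltonians. In this article we treat general mixtures.

Let $\xi(x)=\sum_{p\ge1}a_px^p$ be a non-linear power series with $a_p\ge0$ and radius of convergence larger than $2$. Let $H_N$ be the centered Gaussian field on the unit ball of $\R^N$ with covariance $N\xi(\sigma\cdot\tau)$. The term $p=1$ is an external field. For $\beta>0$ the free energy
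\[
f(\beta)=\lim_{N\to\infty}\frac1N\log\int_{S_{N-1}}e^{\beta H_N(\sigma)}d\sigma
\]
exists in probability, where $d\sigma$ is the uniform probability on the unit sphere. With $q=|m|^2$ the TAP energy is
\[
H_{\TAP}(m)=\beta H_N(m)+\frac N2\log(1-q)+\frac{N\beta^2}{2}\big(\xi(1)-\xi(q)-(1-q)\xi'(q)\big).
\]
Its critical points are the \emph{TAP solutions}. Set
\begin{equation}\label{eq:D}
g(q)=\frac1{1-q}-\beta^2\xi'(q),\qquad D_\beta=\{q\in[0,1):g(t)\ge g(q)\text{ for all }t\in[q,1)\}.
\end{equation}
As in \cite{BS22}, a local maximum $m$ of $H_{\TAP}$ is \emph{relevant} if $|m|^2\in D_\beta$, and $I_{\TAP}(U)$ is the exponential rate of the number of relevant solutions with $H_{\TAP}\approx NU$. The claim formulated there is
\begin{equation}\label{eq:claim}
f(\beta)=\sup_U\{U+I_{\TAP}(U)\}.
\end{equation}

Taken literally, \eqref{eq:claim} fails for some mixtures (Section \ref{sec:cond}), so we allow a tolerance. Call $m$ an \emph{$\eps$-solution} if $|m|^2\in D_\beta$ and $|\nabla H_{\TAP}(m)|\le\eps N$. Its \emph{type} is the pair $(H_{\TAP}(m)/N,|m|^2)$. For a set $\cU$ of types let
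\[
Z_N^\eps(\cU)=\sup_M\sum_{m\in M}e^{H_{\TAP}(m)},
\]
where $M$ ranges over the $\sqrt\eps$-separated sets of $\eps$-solutions with type in $\cU$. Thus $Z_N^0(\cU)$ is a sum over exact TAP solutions. We omit $\cU$ when all types are allowed, and write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

\begin{teor}[TAP formula]\label{thm:main}
For all $\xi$, $\beta$ and $\delta>0$, and all small enough $\eps>0$, w.h.p.
\[
\Big|\frac1N\log Z^\eps_N-f(\beta)\Big|\le\delta .
\]
\end{teor}

To describe the dominant solutions, let $x$ be the distribution function of the Parisi measure, and put
\begin{equation}\label{eq:Gamma}
\hat x(t)=\int_t^1x(s)\,ds,\qquad G(t)=\beta^2\xi'(t)-\int_0^t\frac{ds}{\hat x(s)^2},\qquad\Gamma(t)=\int_0^tG(s)\,ds .
\end{equation}
The Parisi measure is supported on the maximizers of $\Gamma$ in $[0,1)$. Let $q_s$ be the largest maximizer, and define
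\[
q_*=\max\{q<1:g(q)=g(q_s)\},\qquad I_*=\frac12\int_{q_s}^{q_*}\big(g(t)-g(q_s)\big)dt,\qquad U_*=f(\beta)-I_*.
\]
We will see that $q_*\in D_\beta$ and $I_*\ge0$, and that $I_*>0$ exactly when $q_*>q_s$. Let $\cU_\delta$ be the set of types $(U,q)$ with $|U-U_*|\le\delta$ and $|q-q_*|\le\delta$.

\begin{teor}[Dominant solutions]\label{thm:dom}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] For all small enough $\eps>0$, w.h.p.\ there is a $\sqrt\eps$-separated set of at least $e^{N(I_*-\delta)}$ $\eps$-solutions with type in $\cU_\delta$.
\item[(b)] Suppose that $q_*$ is the only $q\in D_\beta$ with $g(q)=g(q_*)$, as is the case if $g'(q_*)>0$. Then there is a $c>0$ such that for all small enough $\eps>0$, w.h.p.\ $Z_N^\eps(\cU_\delta^c)\le e^{N(f(\beta)-c)}$.
\end{enumerate}
\end{teor}

The last result removes the tolerance.

\begin{teor}[Exact solutions]\label{thm:exact}
Assume that $a_1>0$ or $\beta^2\xi''(0)\neq1$.
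\begin{enumerate}
\item[(a)] The upper bounds in Theorem \ref{thm:main} and Theorem \ref{thm:dom}(b) hold for $\eps=0$.
\item[(b)] If $g'(q_*)>0$ and $q_s\in\{0,q_*\}$, then for every $\delta>0$ w.h.p.\ there are at least $e^{N(I_*-\delta)}$ relevant TAP solutions with type in $\cU_\delta$.
\end{enumerate}
\end{teor}

In the situation of (b) the claim \eqref{eq:claim} therefore holds as stated, if $I_{\TAP}$ is defined by an upper limit in $N$. The supremum is attained only at $U_*$, where upper and lower limits both give $I_{\TAP}(U_*)=I_*$. Table \ref{tab} lists the phases.

\begin{table}[h]
\begin{tabular}{|c|c|l|}
\hline
Phase & $I_*$ & Dominant solutions\\ \hline\hline
$0=q_s=q_*$ & $0$ & $m=0$\\ \hline
$0=q_s<q_*$ & $>0$ & exponentially many, adding up to the annealed free energy\\ \hline
$0<q_s=q_*$ & $0$ & subexponentially many, of TAP energy $Nf(\beta)$\\ \hline
$0<q_s<q_*$ & $>0$ & exponentially many, of TAP energy below $Nf(\beta)$\\ \hline
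\end{tabular}
\medskip
\caption{Phases of the TAP variational principle.}\label{tab}
\end{table}

We have $q_s=0$ exactly when $\beta^2\xi(t)+t+\log(1-t)<0$ on $(0,1)$. Then $q_*$ is the largest root of $\beta^2(1-q)\xi'(q)=q$, and $I_*=-\frac12(\beta^2\xi(q_*)+q_*+\log(1-q_*))$. For $\xi(x)=x^p$ these are the formulas of \cite{BS22}.

The last row does not occur in \cite{BS22}, but it does occur for mixtures at static low temperature. Take $\beta=1$ and $\xi=\xi_0+3x^p$, where $\xi_0'(0)=0$ and $\xi_0(t)+t+\log(1-t)>0$ for some $t$. Then $q_s>0$. Since $\hat x(s)\le1-s$ we have $0\le\Gamma(q_s)\le\xi_0(1)+4+\log(1-q_s)$. Hence $1-q_s$ and $g(q_s)$ are bounded below uniformly in $p$, the former by a positive constant. On the other hand $g(1-1/p)\le p(1-3/e)\to-\infty$. So $q_s<1-1/p<q_*$ for large $p$.

\subsection{The condition $|m|^2\in D_\beta$ and the tolerance}\label{sec:cond}
In \cite{BS22} the set $D_\beta$ is defined by requiring
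\begin{equation}\label{eq:BScond}
\beta^2(1-q)\big(\xi'(q+r(1-q))-\xi'(q)\big)\le\frac r{1-r}\qquad\text{for all }r\in(0,1).
\end{equation}
The substitution $t=q+r(1-q)$ turns this into \eqref{eq:D}. Plefka's condition is the weaker inequality $g'(q)\ge0$.

Some tolerance is unavoidable in Theorem \ref{thm:main}. If $\xi(x)=x^2$ and $2\beta^2>1$ then $0\notin D_\beta$. A non-zero TAP solution is an eigenvector of $\beta\nabla^2H_N/N$ with eigenvalue $\frac1{1-q}+2\beta^2(1-q)\ge2\sqrt2\beta$, and the last number is the edge of the limiting spectrum. By the Tracy--Widom law, the probability that no relevant solution exists stays bounded away from zero.

We do not know whether the lower bound holds for exact solutions when $0<q_s<q_*$. We also do not compute $I_{\TAP}$ away from the maximizer.

\subsection{Relation to earlier work}
The analysis of \cite{BS22} uses homogeneity to reduce to the complexity of the pure Hamiltonian \cite{Sub17}, and \eqref{eq:claim} is then checked by comparison with \cite{Sub23}. Neither step is available for mixtures. Lower bounds on the free energy by exponentially many slices around TAP solutions appear, for pure models, in \cite{BJ21}; see also \cite{AMS23}.

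For general mixtures, \cite{Sub24,CPS23} represent the free energy by a \emph{maximum} of a generalized TAP energy, and \cite{HS23} constructs a tree of near-maximizers that ends at $q_s$. For quadratic models see \cite{BK19,BBF26}. These results do not bound a \emph{sum} over TAP solutions, and when $q_s<q_*$ their maximizers are not relevant unless $q_s\in D_\beta$. The recent works \cite{Bou26a,Bou26b} concern annealed counts and large deviations of the maximum for Ising spins. To our knowledge the quenched formula for the sum has not been proved before for general mixtures.

We use the Crisanti--Sommers formula as an input, and we borrow several ideas. That nearly orthogonal replicas give concentration uniformly in the center $m$ is due to Subag \cite{Sub24}. We use planting as in \cite{AC08,AMS23}, and the replica symmetric bound on the Franz--Parisi potential \cite{FP95} as in \cite{HS23}. Our iteration is of Bolthausen's type \cite{Bol14,HMP24}. The Sudakov--Fernique inequality was applied to TAP local maxima in \cite{Cel24}. The new step is to start the iteration at a point of a slice and to show, for all TAP solutions at once, that it finds the center.

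\subsection{Further results and structure of paper}
Section \ref{sec:heur} explains the argument informally and Section \ref{sec:prel} recalls known results. Section \ref{sec:radii} studies the radii $q_s$ and $q_*$. Section \ref{sec:slices} contains the main estimate, Proposition \ref{prop:full}. Section \ref{sec:upper} shows that TAP solutions carry disjoint parts of the partition function (Proposition \ref{prop:disjoint}), which may be of independent interest. Theorems \ref{thm:main} and \ref{thm:dom} are proved in Section \ref{sec:opt}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}.

\section{Heuristic derivation}\label{sec:heur}
This section is not used in the proofs. If $q=|m|^2\in D_\beta$, the slice $\{\sigma:\sigma\cdot m=q\}$ should contribute $e^{H_{\TAP}(m)}$ to the partition function. Summing over $m$ overcounts, unless a typical point $\sigma$ of the slice determines $m$.

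To test this, start the TAP iteration at $\sigma$. Its squared norm decreases from $1$ to the largest solution of $g(t)=g(q)$. If that solution is $q$, the iteration converges to $m$. Boundary cases aside, this is the condition $q\in D_\beta$. Otherwise the iteration stops at a TAP solution further out, and the slice splits into exponentially many smaller ones. Applied at $q=q_s$, this produces $q_*$ and $I_*$.

At low temperature the sum is not governed by its expectation, so a statement about a typical TAP solution would not suffice. We prove that the description holds for a fixed $m$ with superexponentially small failure probability, and hence for all $m$.

\section{Preliminaries}\label{sec:prel}
From now on we absorb $\beta^2$ into $\xi$ and write $f=f(\beta)$, $D=D_\beta$, $h=H_N/N$ and $F=H_{\TAP}/N$. Let
\[
\psi(q)=\xi(q)+(1-q)\xi'(q),\quad\varphi(q)=\frac{\log(1-q)+\psi(1)-\psi(q)}2,\quad\lambda(q)=\frac1{1-q}+(1-q)\xi''(q).
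\]
Then $F(m)=h(m)+\varphi(|m|^2)$ and $\nabla F(m)=\nabla h(m)-\lambda(|m|^2)m$. The constants $c,C>0$ do not depend on $N$, and $N$ is always large.

\subsection{Hamiltonian as random power series}
We realize $h(x)=N^{-1/2}\langle J,\Phi(x)\rangle$, where $\Phi(x)=(\sqrt{a_p}\,x^{\otimes p})_{p\ge1}$ and the \emph{disorder} $J$ has independent standard Gaussian entries. We use two standard facts.
\begin{enumerate}
\item[(P1)] There is an $L$ such that, with probability at least $1-e^{-cN}$, $h$ and its first three derivatives are bounded by $L$ in operator norm on $\{|x|\le1.1\}$ \cite[Appendix C]{BSZ20}. Adding $\sqrt Nb$ to $J$ adds to $h$ the function $h_b=\langle b,\Phi\rangle$, which obeys the same bounds with $C\|b\|$ in place of $L$. Here $\|\cdot\|$ is the $\ell^2$ norm.
\item[(P2)] (Gaussian isoperimetry.) If $\PP(J\in\mathcal G)\ge\frac12$, then outside an event of probability $e^{-KN}$ we can write $J=J^\circ+\sqrt Nb$ with $J^\circ\in\mathcal G$ and $\|b\|^2\le2K$.
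\end{enumerate}
We assume the bounds in (P1) whenever convenient. Then all $\eps$-solutions with $\eps\le1$ lie in the interior of a fixed ball $B'$ of radius less than one, on which $F$ has three bounded derivatives.

\subsection{The Crisanti--Sommers formula}
For $v>0$ on $[0,q]$ let
\[
Q_q(v)=\frac12\Big(\xi'(0)v(0)+\int_0^q\Big(\xi''v+\frac1v\Big)dt\Big).
\]
By \cite{Tal06,Che13}, $f$ is the minimum of $Q_q(\hat x)+\varphi(q)$ over distribution functions $x$ on $[0,1]$, where $q<1$ is any point with $x(q)=1$. A distribution function is the minimizer if and only if its measure is supported on the maximizers of the associated $\Gamma$ \cite[Proposition 2.1]{Tal06}. A point mass at $y$ gives
\begin{equation}\label{eq:RS}
f\le\tfrac12\Big(\xi(1)-\xi(y)+\frac y{1-y}+\log(1-y)\Big).
\end{equation}
By \cite[Theorem 1]{CS17} and scaling, in probability
\begin{equation}\label{eq:GS}
\max_{|m|^2=q}h(m)\to\inf\{Q_q(v):v\text{ positive, concave and non-increasing on }[0,q]\}.
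\end{equation}

\subsection{State evolution}\label{sec:SE}
Let $a_1=0$. Take finitely many constants $c_{kj}$ and deterministic vectors $v_k$ whose inner products do not depend on $N$. Define recursively
\begin{gather*}
x_k=v_k+\sum_{j<k}c_{kj}z_j,\qquad z_k=\nabla h(x_k)-\sum_{j<k}c_{kj}\xi''(\rho_{kj})x_j,\\
\rho_{kl}=v_k\cdot v_l+\sum_{i<k,\,j<l}c_{ki}c_{lj}\xi'(\rho_{ij}).
\end{gather*}
If all $\rho_{kk}\le1$, then in probability
\[
x_k\cdot x_l\to\rho_{kl},\qquad z_k\cdot z_l\to\xi'(\rho_{kl}),\qquad z_k\cdot v_l\to0 .
\]
This is \cite[Proposition 3.1]{AMS21} for update functions that are linear in the $z_j$. By rotation invariance the $v_k$ may be realized, up to $o(1)$, as coordinatewise functions of the initial vector used there.

\section{Properties of the radii}\label{sec:radii}
For $q\le t<1$ let
\[
W_q(t)=\frac12\int_q^t\big(g(s)-g(q)\big)ds,\qquad\bar q=\max\{t<1:g(t)=g(q)\}.
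\]
Call $q$ \emph{stable} if $W_q>0$ on $(q,1)$, and \emph{strict} if $g>g(q)$ on $(q,1)$. A strict $q$ is stable, lies in $D$ and has $\bar q=q$. Since $g(t)\to\infty$ as $t\to1$, the point $\bar q$ is always strict. From $(\psi+\varphi)'(t)=-\frac12(1-t)g'(t)$ and an integration by parts we get
\begin{equation}\label{eq:area}
(\psi+\varphi)(\bar q)-(\psi+\varphi)(q)=-W_q(\bar q).
\end{equation}
Define a sequence depending on $q$ by
\begin{equation}\label{eq:tk}
t_0=1,\qquad\frac1{1-t_{k+1}}=g(q)+\xi'(t_k).
\end{equation}
The map $t_k\mapsto t_{k+1}$ is increasing on $[q,1]$, and its fixed points solve $g(t)=g(q)$. Hence $t_k\downarrow\bar q$.

\begin{lem}\label{lem:qs}
The radius $q_s$ is stable, and $a_1=0$ if $q_s=0$. A maximizer $m_0$ of $h$ on $\{|m|^2=q_s\}$ satisfies $F(m_0)\to f$ and $|\nabla F(m_0)|\to0$ in probability.
\end{lem}
\begin{proof}
Write $q=q_s$. We have $G(q)=0$. This is clear if $q>0$, and if $q=0$ then $0\le a_1=G(0)\le0$. For $t\ge q$ we have $\hat x(t)=1-t$, so $G(t)=g(q)-g(t)$ and $2W_q(t)=\Gamma(q)-\Gamma(t)$. Thus $q$ is stable. If $q=0$ then $F(0)=\xi(1)/2=f$ and $\nabla F(0)=0$, so assume $q>0$.

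The function $\hat x$ attains the infimum in \eqref{eq:GS} (compare \cite[Theorem 1.5]{HS23}). Indeed, for any competitor $v$, convexity and $G(q)=0$ give
\[
2\big(Q_q(v)-Q_q(\hat x)\big)\ge\int_0^qG\,(-v'-x)\,dt=\int_{[0,q)}\big(\Gamma(q)-\Gamma\big)\big(d(-v')-dx\big)\ge0,
\]
where both measures include their atom at $0$. The last step holds because $\Gamma\le\Gamma(q)$, with equality on the support of $dx$. So $F(m_0)\to Q_q(\hat x)+\varphi(q)=f$.

The tangential gradient vanishes at $m_0$. For fixed $s$ near $1$ we have $h(sm_0)\le Q_{s^2q}(\hat x)+o(1)$, with equality at $s=1$. The left side has a bounded second derivative in $s$, and $Q_{s^2q}(\hat x)$ has derivative $q\lambda(q)$ at $s=1$. Hence $m_0\cdot\nabla h(m_0)\to q\lambda(q)$.
\end{proof}

Since $q_*=\bar q_s$ and $I_*=W_{q_s}(q_*)$, this justifies the remarks before Theorem \ref{thm:dom}. The next lemma handles the points of $D$ that are not strict.

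\begin{lem}\label{lem:rescale}
Suppose $q\in D$ is not strict. Let $\ell\in(q,1)$ and $\kappa=(1-q)/(\ell-q)$, and consider the model $\check h(x)=\kappa h(\sqrt\ell x)$, whose mixture is $\kappa^2\xi(\ell x)$. Then $\check q=q/\ell$ is strict for this model, and its TAP energy satisfies $\nabla\check F(m/\sqrt\ell)=\kappa\sqrt\ell\,\nabla F(m)$ whenever $|m|^2=q$.
\end{lem}
\begin{proof}
As $1-\check q=(1-q)/(\kappa\ell)$, we have $\check\lambda(\check q)=\kappa\ell\lambda(q)$, which gives the gradient identity. If $\xi$ had degree two, $g$ would be strictly convex and every point of $D$ would be strict. So $\xi'$ is strictly convex on $[0,1]$. For the new model the left side of \eqref{eq:BScond} equals
\[
(1-q)^2\,\frac{\xi'(q+r(\ell-q))-\xi'(q)}{\ell-q}.
\]
This is strictly increasing in $\ell$ and is at most $r/(1-r)$ at $\ell=1$.
\end{proof}

\section{The TAP iteration on a slice}\label{sec:slices}
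Fix a stable $q$ and a deterministic $m$ with $|m|^2=q$. Let $\nu$ be the uniform probability on the slice $\Sigma=\{\sigma\in S_{N-1}:\sigma\cdot m=q\}$, and put
\[
R(x)=h(x)-h(m)-\nabla h(m)\cdot(x-m),\qquad\zeta(t)=\xi(t)-\xi(q)-(t-q)\xi'(q).
\]
Let $v=\zeta(1)=\psi(1)-\psi(q)$. None of $R,\zeta,t_k,W_q$ depends on $a_1$, so in this section we may assume $a_1=0$.

For $\sigma\in\Sigma$ let
\[
\pi_\sigma(x)=N\E[h(x)R(\sigma)]=\xi(x\cdot\sigma)-\xi(x\cdot m)-\xi'(x\cdot m)\,x\cdot(\sigma-m).
\]
If $x\cdot m=q$ and $x\cdot\sigma=t$, then
\begin{equation}\label{eq:pi}
\pi_\sigma(x)=\zeta(t),\qquad\nabla\pi_\sigma(x)=(\xi'(t)-\xi'(q))\sigma-(t-q)\xi''(q)m .
\end{equation}
Both vanish if $t=q$, and in particular at $x=m$. It follows that $R$ has covariance $\zeta(\sigma\cdot\tau)/N$ on $\Sigma$. It is thus a spherical model with mixture $\tilde\zeta(r)=\zeta(q+(1-q)r)$. Direct integration gives
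\[
w(r):=W_q\big(q+(1-q)|r|\big)=-\tfrac12\big(\tilde\zeta(|r|)+|r|+\log(1-|r|)\big).
\]
For this mixture the point mass at $0$ has $\Gamma=-2w\le0$, so it is the Parisi measure. Hence
\begin{equation}\label{eq:Z}
Z:=\int e^{NR}d\nu=e^{N(v/2+o(1))}\quad\text{w.h.p.}
\end{equation}
Let $\mu=Z^{-1}e^{NR}\nu$.

Let $\PP_\sigma$ be the law $\PP$ tilted by $e^{NR(\sigma)}$, and let $\PP_{\sigma,\tau}$ be $\PP$ tilted by $e^{N(R(\sigma)+R(\tau))}$. Under these laws $h$ equals $\tilde h+\pi_\sigma$ and $\tilde h+\pi_\sigma+\pi_\tau$ respectively, where $\tilde h$ has the original law. By \eqref{eq:Z} and Markov's inequality, for any events $E_\sigma$,
\begin{equation}\label{eq:plant}
\sup_\sigma\PP_\sigma(E_\sigma)\le e^{-cN}\quad\Longrightarrow\quad\mu(\sigma:E_\sigma\text{ occurs})\le e^{-cN/2}\quad\text{w.h.p.}
\end{equation}

\begin{lem}\label{lem:cap}
Let $\mathcal I\subset[-1,1]$ be closed, let $\delta>0$, and write $r(\tau)=(\sigma\cdot\tau-q)/(1-q)$. With $\PP_\sigma$-probability at least $1-e^{-cN}$,
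\[
\int_{r(\tau)\in\mathcal I}e^{NR(\tau)}d\nu(\tau)\le\exp\Big(N\big(\tfrac v2-\inf_{\mathcal I}w+\delta\big)\Big).
\]
\end{lem}
\begin{proof}
On the subsphere $\{r(\tau)=r\}$ the field $R$ has mean $\tilde\zeta(r)\le\tilde\zeta(|r|)$. Its centered part is the sum of a constant of variance $O(1/N)$ and a spherical model with mixture $y\mapsto\tilde\zeta(r^2+(1-r^2)y)-\tilde\zeta(r^2)$. By \eqref{eq:RS} with $y=|r|/(1+|r|)$, the free energy of that model is at most
\[
\tfrac12\big(v-\tilde\zeta(|r|)+|r|-\log(1+|r|)\big).
\]
Adding the mean and the entropy $\frac12\log(1-r^2)$ gives at most $v/2-w(r)$. Gaussian concentration makes the failure probability exponentially small. By (P1) a finite grid of values of $r$ suffices, since small neighborhoods of $r=\pm1$ have negligible volume.
\end{proof}

Fix an integer $T\ge1$. A \emph{$\delta$-path} is a sequence $\sigma^0,\dots,\sigma^{T+1}$ in the closed unit ball with $\sigma^0\in\Sigma$ such that, for all indices for which the expressions are defined,
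\begin{gather}
|\sigma^k\cdot m-q|\le\delta,\qquad|\sigma^k\cdot\sigma^l-t_{\max(k,l)}|\le\delta,\label{eq:pa}\\
|R(\sigma^k)-\psi(t_k)+\psi(q)|\le\delta,\label{eq:pb}\\
\big|\sigma^{k+1}-(1-t_{k+1})\big(\nabla R(\sigma^k)+\lambda(q)m-(1-t_k)\xi''(t_k)\sigma^{k-1}\big)\big|\le\delta.\label{eq:pc}
\end{gather}
Here $\sigma^{-1}=0$. The \emph{iterates} of $\sigma\in\Sigma$ start from $\sigma^0=\sigma$ and follow the recursion in \eqref{eq:pc} without error, with a projection onto the unit ball after each step. A pair $(\sigma,\tau)$ is \emph{$\delta$-good} if both sequences of iterates are $\delta$-paths and $|\sigma^k\cdot\tau^k-q|\le\delta$ for all $k\le T+1$.

\begin{lem}\label{lem:pair}
For all $T$ and $\delta$ there is a $c>0$ such that, if $|\sigma\cdot\tau-q|\le c$, the pair $(\sigma,\tau)$ is $\delta$-good with $\PP_{\sigma,\tau}$-probability at least $1-e^{-cN}$.
\end{lem}
\begin{proof}
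First let $\sigma\cdot\tau=q$. Put $\Delta_k=\xi'(t_k)-\xi'(q)$. By \eqref{eq:tk},
\begin{equation}\label{eq:Delta}
(1-t_{k+1})\Big(\Delta_k+\frac1{1-q}\Big)=1,\qquad(1-t_{k+1})(1-q)\Delta_k=t_{k+1}-q .
\end{equation}
Let $z=\nabla\tilde h(m)$ and $x^0=\sigma$, and define
\begin{align*}
z^k&=\nabla\tilde h(x^k)-(1-t_k)\big(\xi''(t_k)x^{k-1}-\xi''(q)m\big),\\
x^{k+1}&=m+(1-t_{k+1})\big(\Delta_k(\sigma-m)+z^k-z\big).
\end{align*}
Define $y^k$ in the same way from $\tau$. We show by induction that this is an iteration as in Section \ref{sec:SE}, with limiting inner products
\[
x^k\cdot m=q,\qquad x^k\cdot x^l=t_{\max(k,l)},\qquad x^k\cdot y^l=q .
\]
Given these up to index $k$, the subtracted terms in $z^k$ are the required ones. Therefore $z^k-z$ is asymptotically orthogonal to $m,\sigma,\tau$ and to its analogues for $\tau$, and $(z^k-z)\cdot(z^l-z)\to\Delta_k$ for $l\le k$. By \eqref{eq:Delta} we get $x^{k+1}\cdot\sigma\to t_{k+1}$ and
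\[
(x^{k+1}-m)\cdot(x^{l+1}-m)\to(1-t_{k+1})(1-t_{l+1})\big(\Delta_k\Delta_l(1-q)+\Delta_k\big)=t_{k+1}-q .
\]
The remaining inner products tend to $q$, which completes the induction.

By \eqref{eq:pi} the function $\pi_\tau$ contributes only $o(1)$ at $x^k$, and
\[
\nabla R(x^k)+\lambda(q)m-(1-t_k)\xi''(t_k)x^{k-1}=z^k-z+\Delta_k\sigma+\frac m{1-q}+o(1).
\]
By \eqref{eq:Delta}, multiplying the right side by $1-t_{k+1}$ gives $x^{k+1}+o(1)$. So (P1) implies $|\sigma^k-x^k|\to0$. This proves \eqref{eq:pa}, \eqref{eq:pc} and the condition on $\sigma^k\cdot\tau^k$.

For \eqref{eq:pb}, let $k\ge1$ and $s\in[0,1]$, and append the point $x=m+s(x^k-m)$ to the iteration. With $a=q+s(t_k-q)$, state evolution gives
\[
\big(\nabla\tilde h(x)-z\big)\cdot(x^k-m)\to(1-t_k)\big(\xi'(a)-\xi'(q)+s(t_k-q)\xi''(a)\big).
\]
The integral of the right side over $s\in[0,1]$ is $(1-t_k)\Delta_k$. Adding $\pi_\sigma(x^k)\to\zeta(t_k)$ we obtain
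\[
R(x^k)\to(1-t_k)\Delta_k+\zeta(t_k)=\psi(t_k)-\psi(q).
\]
For $k=0$ this holds because $R(\sigma)$ has mean $v$ and variance $v/N$.

So with probability at least $\frac12$ the pair is $\delta/2$-good and the bounds of (P1) hold, with a larger $L$. For such a disorder, adding $\sqrt Nb$ to $J$ and moving $\tau$ by a distance $\rho$ changes the iterates and all the quantities above by at most $C_T(\|b\|+\rho)$. The mean of $J/\sqrt N$ under $\PP_{\sigma,\tau}$ is Lipschitz in $\tau$. The lemma follows from (P2) with $K$ small.
\end{proof}

Fix also $t\in(q,1)$. A Borel set $A\subset\Sigma$ is \emph{$\delta$-full} if every $\sigma\in A$ is the starting point of a $\delta$-path, and
\begin{gather}
\nu(A)\ge e^{-N(v/2+\delta)},\label{eq:vol}\\
\nu(\tau\in A:\sigma\cdot\tau\ge t)\le\exp\Big(-N\big(\tfrac v2+\inf_{[t,1)}W_q-\delta\big)\Big)\qquad\text{for all }\sigma\in A.\label{eq:small}
\end{gather}

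\begin{prop}\label{prop:full}
Let $\delta,K>0$.
\begin{enumerate}
\item[(a)] W.h.p.\ there is a set of $\mu$-measure $1-o(1)$ all of whose subsets of $\mu$-measure at least $\frac12$ are $\delta$-full.
\item[(b)] Outside an event of probability $e^{-KN}$ a $\delta$-full set exists.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $\delta_1\le\delta/4$. Take $c$ from Lemma \ref{lem:pair} for $\delta_1$, and $c'\le c$ such that $|\zeta|\le c/2$ on $[q-c',q+c']$. We have $\E e^{N(R(\sigma)+R(\tau))}=e^{N(v+\zeta(\sigma\cdot\tau))}$. Hence the pairs with $|\sigma\cdot\tau-q|\le c'$ that are not $\delta_1$-good contribute at most $e^{N(v-c/2)}$ to $\E Z^2$. By \eqref{eq:Z} their $\mu^{\otimes2}$-measure is $o(1)$ w.h.p. The same holds for the pairs with $|\sigma\cdot\tau-q|>c'$, by Lemma \ref{lem:cap}, stability, \eqref{eq:Z} and \eqref{eq:plant}. So all but $o(1)$ of the pairs are $\delta_1$-good.

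Let $A^\circ$ be the set of $\sigma$ whose iterates form a $\delta_1$-path and for which the bound of Lemma \ref{lem:cap} holds on $\{\sigma\cdot\tau\ge t\}$ with error $\delta_1$. Then $\mu(A^\circ)=1-o(1)$ w.h.p., and $|R-v|\le\delta_1$ on $A^\circ$. With \eqref{eq:Z} this gives \eqref{eq:vol} and \eqref{eq:small} for every $A\subset A^\circ$ with $\mu(A)\ge\frac12$.

(b) Let $\mathcal G$ be the set of disorders for which $Z\ge e^{N(v/2-\delta_1)}$, $\mu(A^\circ)\ge\frac34$, and the pairs that are not $\delta_1$-good have measure at most $\delta_1$. By (a) and (P2) we may assume $J=J^\circ+\sqrt Nb$ with $J^\circ\in\mathcal G$ and $\|b\|^2\le2K$. In the rest of the proof $\mu$, $A^\circ$ and the iterates are those of $J^\circ$. Passing from $J^\circ$ to $J$ adds to $R$ the Taylor remainder $R_b$ of $h_b$ at $m$. We show that $R_b$ is small along most paths.

Put $\Phi_1(x)=(p\sqrt{a_p}\,x^{\otimes(p-1)})_{p\ge1}$. Then $\partial_ih_b=\langle b^i,\Phi_1\rangle$, where $\sum_i\|b^i\|^2\le\|b\|^2$. Fix $k$ and $s\in[0,1]$, and let
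\[
X_\sigma=m+s(\sigma^k-m),\qquad\Psi_\sigma=\Phi_1(X_\sigma)-\Phi_1(m).
\]
The kernel $\langle\Phi_1(x),\Phi_1(y)\rangle$ is a smooth function of $x\cdot y$. So $\langle\Psi_\sigma,\Psi_\tau\rangle$ is bounded, and it is $O(\delta_1)$ for good pairs. Bounding the operator norm of $\int\Psi_\sigma\otimes\Psi_\sigma\,d\mu$ by its Hilbert--Schmidt norm, we find
\[
\int|\nabla R_b(X_\sigma)|^2d\mu=\sum_i\int\langle b^i,\Psi_\sigma\rangle^2d\mu\le\|b\|^2\Big(\int\langle\Psi_\sigma,\Psi_\tau\rangle^2d\mu^{\otimes2}\Big)^{1/2}\le CK\sqrt{\delta_1}.
\]
Moreover $R_b(\sigma^k)=\int_0^1\nabla R_b(X_\sigma)\cdot(\sigma^k-m)\,ds$. Choose $\delta_1$ small in terms of $K,T,\delta$. By Markov's inequality, outside a set of $\mu$-measure $\frac14$ all $|R_b(\sigma^k)|$ and $|\nabla R_b(\sigma^k)|$ are at most $\delta/2$. Remove this set from $A^\circ$. For the remaining points the iterates under $J^\circ$ are $\delta$-paths for $J$. The bounds \eqref{eq:vol} and \eqref{eq:small} do not involve the disorder, so they still hold.
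\end{proof}

\section{Upper bound on the TAP rate function}\label{sec:upper}
A sphere $\{|m|^2=q\}$ has a $\delta_1$-net with at most $(3/\delta_1)^N$ points. If $q$ is stable, Proposition \ref{prop:full}(b) shows that w.h.p.\ every net point $m'$ has a $\delta_1$-full set. Suppose that $|m-m'|\le2\delta_1$ and $|\nabla F(m)|\le\delta_1$. Then $\nabla h(m')=\lambda(q)m'+O(\delta_1)$, so the $\delta_1$-paths at $m'$ satisfy
\begin{gather}
\sigma^{k+1}=(1-t_{k+1})\big(\nabla h(\sigma^k)-(1-t_k)\xi''(t_k)\sigma^{k-1}\big)+O(\delta_1),\label{eq:free}\\
h(\sigma^k)=h(m)+\psi(t_k)-\psi(q)+O(\delta_1).\label{eq:energy}
\end{gather}
The point is that $m$ no longer appears in \eqref{eq:free}.

\begin{prop}\label{prop:disjoint}
Let $q\in D$, $v=\psi(1)-\psi(q)$ and $\eta,\delta>0$. There is an $\eps>0$ such that the following holds w.h.p. Let $M$ be any $\eta$-separated set of points $m$ with $||m|^2-q|\le\eps$ and $|\nabla F(m)|\le\eps$. Then there are disjoint sets $A_m\subset S_{N-1}$, $m\in M$, each of measure at least $(1-q)^{N/2}e^{-N(v/2+\delta)}$, such that for $\sigma\in A_m$
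\begin{equation}\label{eq:obs}
|h(\sigma)-h(m)-v|\le\delta,\qquad|\sigma\cdot\nabla h(\sigma)-g(q)-\xi'(1)+1|\le\delta .
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $q$ is strict, so that $t_k\downarrow q$. Choose $T$ with $t_T-q\le\eta^2/100$, then $\delta_1$ small, and then $\eps$ so small that each $m\in M$ has a net point $m'$ as above. Let $A_m$ consist of the points of $S_{N-1}$ within distance $1/N$ of the $\delta_1$-full set of $m'$. The latitude of $\sigma$ relative to $m'$ has density $(1-q)^{N/2}e^{o(N)}$ within distance $O(1/N)$ of the slice. So \eqref{eq:vol} gives the bound on the measure. (If $q=0$ the slice is the whole sphere.)

The first bound in \eqref{eq:obs} is \eqref{eq:energy} with $k=0$. For the second, take the inner product of \eqref{eq:free} at $k=0$ with $\sigma^0$, and use $t_1/(1-t_1)=g(q)+\xi'(1)-1$.

Suppose $A_m$ meets $A_{\tilde m}$. Then there are paths $\sigma^k$ and $\tilde\sigma^k$ for $m$ and $\tilde m$ that start within $2/N$ of each other. Both satisfy \eqref{eq:free}, so (P1) gives $|\sigma^T-\tilde\sigma^T|\le C_T\delta_1$. By \eqref{eq:pa} we have $|\sigma^T-m|^2\le t_T-q+O(\delta_1)$, and likewise for $\tilde m$. Hence $|m-\tilde m|<\eta$, and so $m=\tilde m$.

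If $q$ is not strict, apply the case just proved to the model $\check h$ of Lemma \ref{lem:rescale} and the set $M/\sqrt\ell$, with $\delta/2$ in place of $\delta$. By (P1), the quantities in \eqref{eq:obs} and the exponential rate of the measure differ by $O(1-\ell)$ between the two models. Choose $\ell$ close to $1$ before choosing $\eps$.
\end{proof}

The next lemma passes from a fixed separation $\eta$ to the separation $\sqrt\eps$.

\begin{lem}\label{lem:scales}
There is a $C$ such that for small $\eta$ and $0<\eps\le\eta^2$ the following holds w.h.p.
\begin{enumerate}
\item[(a)] For all $x\in B'$ and $r\ge\sqrt\eps$, at most $CrN$ eigenvalues of $\nabla^2F(x)$ lie in $[-r,r]$.
\item[(b)] A ball of radius $\eta$ around an $\eps$-solution contains at most $e^{C\eta N}$ points of any $\sqrt\eps$-separated set of $\eps$-solutions.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $x$ and let $q=|x|^2$. Up to a perturbation of bounded rank, $\nabla^2F(x)$ is $\sqrt{\xi''(q)}$ times a GOE matrix, minus $\lambda(q)$. Since $\lambda\ge1$, its limiting spectral density is at most $4/\pi$ on $[-\frac12,\frac12]$. Deviations of the spectral measure have probability at most $e^{-cN^2}$ \cite{BG97}. Take a union bound over dyadic $r$ and a fine net of $B'$, and use (P1).

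(b) Let $x_0$ be an $\eps$-solution, $A=\nabla^2F(x_0)$ and $r\in[\sqrt\eps/2,\eta]$. By Taylor's formula, two $\eps$-solutions $x,x'\in B(x_0,r)$ satisfy $|A(x-x')|\le C_1r^2$, where $C_1\ge1$. Let $V$ be spanned by the eigenvectors of $A$ with eigenvalues in $[-4C_1r,4C_1r]$. The component of $x-x'$ orthogonal to $V$ has norm at most $r/4$. So if $|x-x'|\ge r/2$, the projections of $x$ and $x'$ onto $V$ are at least $r/4$ apart.

It follows that the $\eps$-solutions in $B(x_0,r)$ are covered by $9^{\dim V}\le e^{CrN}$ balls of radius $r/2$ centered at $\eps$-solutions. Apply this with $r=\eta,\eta/2,\dots$ until the radius is below $\sqrt\eps/2$.
\end{proof}

For a type $(U,q)$ let
\[
Y(U,q)=\big(U-\varphi(q)+\psi(1)-\psi(q),\ g(q)+\xi'(1)-1\big)\in\R^2 .
\]

\begin{prop}\label{prop:upper}
There are $Y_0\in\R^2$ and $c_0>0$ with the following property. For every compact $\cU\subset\R\times D$, every $\delta>0$ and all small enough $\eps>0$, w.h.p.
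\[
\frac1N\log Z_N^\eps(\cU)\le f-c_0\inf_{\cU}|Y-Y_0|^2+\delta .
\]
\end{prop}
\begin{proof}
For $\theta\in\R^2$ the field $h_\theta(\sigma)=(1+\theta_1)h(\sigma)+\theta_2\,\sigma\cdot\nabla h(\sigma)$ is a spherical model with coefficients $a_p(1+\theta_1+p\theta_2)^2$. The Crisanti--Sommers functional is affine in the mixture. Evaluating it at the Parisi measure of $\xi$ shows that, for suitable $Y_0$ and $c_0$, the free energy of $h_\theta$ is at most
\[
f+\theta\cdot Y_0+\frac{|\theta|^2}{4c_0}.
\]

By Lemma \ref{lem:scales}(b) and the Lipschitz continuity of $F$, restricting to $\eta$-separated sets costs at most a factor $e^{C\eta N}$. Fix $\eta$ small in terms of $\delta$. By compactness it suffices to treat the types in a small neighborhood of a given $(U,q)\in\cU$. Let $Y=Y(U,q)$. Apply Proposition \ref{prop:disjoint} with error $\delta'$ and integrate over the disjoint sets $A_m$. Since $\varphi(q)=\frac12\log(1-q)+v/2$, we get
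\[
\int e^{Nh_\theta}d\sigma\ge\sum_{m\in M}\exp\big(N(F(m)+\theta\cdot Y-C(1+|\theta|)\delta')\big).
\]
Take $\theta=2c_0(Y-Y_0)$ and $\delta'$ small, and compare the two bounds.
\end{proof}

\section{Solution of the optimization problem}\label{sec:opt}
In this section the objects of Section \ref{sec:slices} are taken at $q=q_s$, so that $t_k\downarrow q_*$.

\begin{lem}\label{lem:count}
Let $0<4\eta<q_*-q_s$, and let $A$ be $\delta$-full with $t=q_*-4\eta$. Suppose $M\subset\R^N$ contains, for every $\sigma\in A$, a point $x$ with $\sigma\cdot x\ge q_*-\eta$ and $|x|^2\le q_*+\eta$. Then $|M|\ge\eta\,e^{N(I_*-C\eta-2\delta)}$.
\end{lem}
\begin{proof}
For such an $x$ let $A_x=\{\sigma\in A:\sigma\cdot x\ge q_*-\eta\}$. The barycenter of $A_x$ has squared norm at least $(q_*-\eta)^2/(q_*+\eta)\ge q_*-3\eta$. This squared norm is the average of $\sigma\cdot\tau$ over pairs in $A_x$, so a fraction at least $\eta$ of these pairs has $\sigma\cdot\tau\ge t$. Therefore $\nu(A_x)$ is at most $1/\eta$ times the right side of \eqref{eq:small}. Since $W_{q_s}$ increases on $[q_*,1)$, we have $\inf_{[t,1)}W_{q_s}\ge I_*-C\eta$. The sets $A_x$ cover $A$, so \eqref{eq:vol} finishes the proof.
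\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}(a)]
If $q_*=q_s$, the point $m_0$ of Lemma \ref{lem:qs} suffices. Otherwise fix $\eta$ small in terms of $\delta$, and let $\eps\le\eta^2/4$. We take $T$ large and then $\delta_1$ small, depending on $\eps$.

By Lemma \ref{lem:qs} and the discussion at the start of Section \ref{sec:upper}, w.h.p.\ a net point near $m_0$ has a $\delta_1$-full set $A$ whose paths satisfy \eqref{eq:free} and \eqref{eq:energy} with $m=m_0$. For $\sigma\in A$ choose such a path and put $x(\sigma)=\sqrt{q_*}\,\sigma^T/|\sigma^T|$. By \eqref{eq:pa}, the points $\sigma^{T-1},\sigma^T,\sigma^{T+1},x(\sigma)$ are as close to each other as we like, and $\sigma\cdot x(\sigma)\ge q_*-\eta/2$. Then \eqref{eq:free} at $k=T$ gives
\[
|\nabla h(x(\sigma))-\lambda(q_*)x(\sigma)|\le\eps,
\]
so $x(\sigma)$ is an $\eps$-solution. By \eqref{eq:energy} and \eqref{eq:area}, $F(x(\sigma))$ is within $\delta$ of
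\[
f+(\psi+\varphi)(q_*)-(\psi+\varphi)(q_s)=U_* .
\]
Apply Lemma \ref{lem:count} to a maximal $\eta/2$-separated subset of $\{x(\sigma):\sigma\in A\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
W.h.p.\ the types of all $\eps$-solutions lie in a fixed compact set, so the upper bound follows from Proposition \ref{prop:upper}. The lower bound follows from Theorem \ref{thm:dom}(a), since $U_*+I_*=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}(b)]
Comparing part (a) with Proposition \ref{prop:upper} on $\cU_\delta$ and letting $\delta\downarrow0$ shows that $Y(U_*,q_*)=Y_0$. By assumption no other type in $\R\times D$ has $Y=Y_0$. So $|Y-Y_0|$ is bounded below on the part of $\cU_\delta^c$ in any compact subset of $\R\times D$, and Proposition \ref{prop:upper} gives the claim.

Finally, if $q<q_*$ lies in $D$ and $g(q)=g(q_*)$, then $q_*$ minimizes $g$ on $[q,1)$. This forces $g'(q_*)=0$.
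\end{proof}

\section{Exact TAP solutions}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
If $a_1=0$, the top eigenvalue of $\nabla^2F(0)$ tends to $-(1-\sqrt{\xi''(0)})^2<0$. So w.h.p.\ $F$ is strictly concave on a fixed ball around the origin, and $0$ is its only critical point there. That point is already counted in $Z_N^\eps$. In all cases we may thus restrict to points $x$ at which $\xi'(|x|^2)$ is bounded below.

Let $\rho=\sqrt\eps$ and $s=\eps/(2L)$. Write $h=\sqrt{1-s^2}\,h_1+sh_2$ with independent copies $h_1,h_2$ of $h$, and let $F_1$ be the TAP energy of $h_1$. If $h_1$ and $h_2$ satisfy (P1), then $F-F_1$ and its first two derivatives are at most $\eps$. So every exact solution counted in $Z^0_N(\cU)$ is an $\eps$-solution of $F_1$ with type within $\eps$ of $\cU$.

Condition on an $h_1$ that satisfies (P1) and Lemma \ref{lem:scales}(a). Take a maximal $\rho$-separated set $M$ of these $\eps$-solutions of $F_1$. For $x_0\in M$ let $A=\nabla^2F_1(x_0)$, with eigenvalues $\alpha_i$. Let $n(x_0)$ be the number of critical points $x\in B(x_0,\rho)$ of $F$ with $\|\nabla^2F(x)-A\|\le C_1\rho$. For a suitable $C_1$ this counts all critical points in the ball whenever $h_2$ satisfies (P1). We claim that
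\begin{equation}\label{eq:KR}
\E[n(x_0)\mid h_1]\le\exp\big(CN\sqrt\rho\log(1/\rho)\big).
\end{equation}
Granting this, Markov's inequality shows that w.h.p.\ $Z_N^0(\cU)$ is at most $\exp(CN\sqrt\rho\log(1/\rho))\sum_{x_0\in M}e^{NF_1(x_0)}$. We then apply the bounds for $\eps>0$ to $h_1$ and take $\eps$ small.

To prove \eqref{eq:KR}, let $\bar F=\E[F\mid h_1]$. Given $h_1$, the vector $\nabla F(x)$ is Gaussian with mean $\nabla\bar F(x)$ and covariance
\[
\frac{s^2}N\big(\xi'(|x|^2)I+\xi''(|x|^2)xx^{\mathsf T}\big).
\]
On $B(x_0,\rho)$ these matrices agree up to factors $1\pm C\rho$. So the density of $\nabla F(x)$ at $0$ is at most $e^{C\rho N}\gamma(\nabla\bar F(x))$, where $\gamma$ is one centered Gaussian density with covariance at least $cs^2I/N$. Critical points are almost surely non-degenerate, and the Kac--Rice formula \cite[Proposition 6.5 and Theorem 6.4]{AW09} together with Weyl's inequality gives
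\[
\E[n(x_0)\mid h_1]\le e^{C\rho N}\prod_i(|\alpha_i|+C_1\rho)\int_{B(x_0,\rho)}\gamma(\nabla\bar F(x))\,dx .
\]

Let $V$ be spanned by the eigenvectors with $|\alpha_i|\le\sqrt\rho$. Its dimension $d$ is at most $C\sqrt\rho N$. Let $P$ be the projection onto $V^\perp$ and $\gamma^\perp$ the marginal of $\gamma$ on $V^\perp$. Then $\gamma(y)\le(CN/s^2)^{d/2}\gamma^\perp(Py)$.

Fix the $V$-component of $x$. The map $Px\mapsto P\nabla\bar F(x)$ has derivative within $C_1\rho$ of $A|_{V^\perp}$. It is therefore injective on the ball, with Jacobian at least $\prod_{|\alpha_i|>\sqrt\rho}(|\alpha_i|-C_1\rho)$. The $V$-component ranges over a ball of volume at most $(C\rho^2/d)^{d/2}$. Altogether
\[
\E[n(x_0)\mid h_1]\le e^{C\rho N}\Big(\frac{CN\rho^2}{s^2d}\Big)^{d/2}\prod_{|\alpha_i|>\sqrt\rho}\frac{|\alpha_i|+C_1\rho}{|\alpha_i|-C_1\rho}.
\]
Since $s=\rho^2/(2L)$, this implies \eqref{eq:KR}.
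\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
As $q_*$ is strict and $g'(q_*)>0$, all radii close to $q_*$ lie in $D$. There are three cases.

\emph{Case $q_s=q_*=0$.} Here $a_1=0$ and $\xi''(0)<1$. W.h.p.\ $m=0$ is a local maximum, and $F(0)=f$.

\emph{Case $q_s=q_*>0$.} For $t$ near $q_s$,
\[
Q_t(\hat x)+\varphi(t)-f=\frac12\int_{q_s}^t\big(1-s-\hat x(s)\big)\Big(\frac1{(1-s)\hat x(s)}-\xi''(s)\Big)ds\le0 .
\]
Indeed, the first factor is non-negative and vanishes for $s\ge q_s$, and the second is close to $g'(q_s)>0$. The derivative of $a\mapsto Q_t(\hat x+a)$ at $a=0$ is $G(t)/2$. It is non-zero for $t\ne q_s$ near $q_s$, because $G(q_s)=0$ and $G'(q_s)=-g'(q_s)$. By \eqref{eq:GS}, the maximum of $F$ on $\{|m|^2=t\}$ therefore has a limit strictly below $f$.

By Lemma \ref{lem:qs}, the maximum of $F$ over a thin shell around $\{|m|^2=q_s\}$ is then w.h.p.\ attained in the interior, and it is at least $f-o(1)$. The maximizer is a relevant solution. By Theorem \ref{thm:main} its value is at most $f+o(1)$.

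\emph{Case $q_s=0<q_*$.} Use Section \ref{sec:slices} with $m=0$. Then $R=h$, and $h(x)=\tilde h(x)+\xi(x\cdot\sigma)$ under $\PP_\sigma$. If $|x|^2=|y|^2=q$ then
\[
\E\big(\tilde h(x)-\tilde h(y)\big)^2=\tfrac2N\big(\xi(q)-\xi(x\cdot y)\big)\le\tfrac1N\xi'(q)|x-y|^2 .
\]
By the Sudakov--Fernique inequality, the expected maximum of $F$ over $\{x\cdot\sigma=r,\ |x|^2=q\}$ is at most
\[
\mathcal B(r,q)=\xi(r)+\sqrt{(q-r^2)\xi'(q)}+\varphi(q).
\]
Put $k=g'(q_*)>0$. Using $\xi'(q_*)=q_*/(1-q_*)$ and \eqref{eq:area}, one computes that at $(r,q)=(q_*,q_*)$
\[
\mathcal B=U_*,\qquad\nabla\mathcal B=0,\qquad\nabla^2\mathcal B=-\begin{pmatrix}k&-\frac k2\\[2pt]-\frac k2&\ \frac k2+\frac{k^2(1-q_*)^2}{4q_*}\end{pmatrix}.
\]
This Hessian is negative definite. So for small $\eta$ we have $\mathcal B\le U_*$ on the square of half-width $\eta$ around $(q_*,q_*)$, and $\mathcal B\le U_*-3\delta'$ on its boundary, for some $\delta'\in(0,\delta)$.

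Let $K_\sigma$ be the set of $x$ for which $(x\cdot\sigma,|x|^2)$ lies in this square. By Gaussian concentration and (P1), with $\PP_\sigma$-probability at least $1-e^{-cN}$ we have $F(x)\le\mathcal B(x\cdot\sigma,|x|^2)+\delta'$ on $K_\sigma$. By \eqref{eq:plant} and Proposition \ref{prop:full}(a), w.h.p.\ there is a $\delta_1$-full set $A$ all of whose points have this property.

Take $T$ large and $\delta_1$ small. For $\sigma\in A$, \eqref{eq:pa} and \eqref{eq:pb} give $\sigma^T\in K_\sigma$ and $F(\sigma^T)\ge U_*-\delta'$. On the boundary of $K_\sigma$ we have $F\le U_*-2\delta'$. Hence the maximizer of $F$ over $K_\sigma$ is an interior point. It is a relevant solution, and its type lies in $\cU_\delta$ if $\eta\le\delta$. Lemma \ref{lem:count}, applied to the set of these maximizers with $\eta$ and $\delta_1$ small, completes the proof.
\end{proof}

\end{document}
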